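\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Conserved polarization projections of spin-1 particles with a
normal magnetic moment in current-free magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all static current-free magnetic fields in which a spin-1
particle with $g=2$ has an exactly conserved projection of the
polarization operator. The direction may be given by any operator
acting on the orbital variables, local or nonlocal. Such a projection
exists only in a uniform field and in the field of one monopole. In
the latter case it is unique up to a constant factor. A bounded
conserved projection exists if and only if the field is uniform.
\end{abstract}

\maketitle

A Dirac particle keeps its helicity in every static magnetic field,
and in a uniform field other projections of its polarization operator
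are conserved as well \cite{ST}. Silenko \cite{S08} showed that a
spin-1 particle with $g=2$ behaves similarly in a uniform field
$\bm B$. The projections onto $\bm B$, $\bm\pi$, $\bm\pi\times\bm B$,
and $\bm B\times(\bm\pi\times\bm B)$ are conserved, where
$\bm\pi=-i\nabla-e\bm A$. He later added the binormal direction and
derived the exact Foldy-Wouthuysen (FW) Hamiltonian for an arbitrary
current-free field \cite{S14}. The conserved projections, however,
were established only for a uniform field. Junker's supersymmetric
treatment of spin 1 also assumes a uniform field \cite{J}. Related
classifications for spin 1/2 concern Lie symmetries or integrals of
low order in the momenta \cite{N,WY}.

Here we determine all current-free fields which admit a conserved
projection for spin 1. No ansatz is made for its direction. To our
knowledge, this problem has not been solved before even for directions
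linear in the momenta. We set $\hbar=c=1$, sum over repeated indices,
and write $v^\times$ for the matrix of the map
$\bm w\mapsto\bm v\times\bm w$.

Let the particle move in a connected open region $D$, where the field
is static, does not vanish identically, and satisfies
$\nabla\cdot\bm B=0$, $\nabla\times\bm B=0$. We put
$$\bm b=e\bm B,\qquad G_{ij}=\partial_ib_j,\qquad
[\pi_i,\pi_j]=i\epsilon_{ijk}b_k .$$
The field is real analytic. The matrix $G$ is symmetric and traceless,
so its rank is never equal to 1. The exact FW Hamiltonian is \cite{S14}
\begin{equation}
{\cal H}_{FW}=\rho_3\sqrt{{\cal F}},\qquad
{\cal F}=m^2+\bm\pi^2-2\bm S\cdot\bm b, \label{H}
\end{equation}
where $\bm S$ is the spin matrix and $\rho_3=\pm1$ is the sign of the
energy. The polarization operator is $\bm\Pi=\rho_3\bm S$.

By a \emph{projection} we mean an operator $\bm\Pi\cdot\bm n$, where
the $n_i$ act on the orbital variables only. We require only that they
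be continuous linear maps from test functions on $D$ to distributions
on $D$, that is, that they have Schwartz kernels. This class contains
all differential operators and all bounded operators on $L^2(D)$. In
particular, it contains the normalized directions of Ref.~\cite{S08},
such as $\bm\pi|\bm\pi|^{-1}$. The projection is called
\emph{conserved} if
\begin{equation}
[{\cal F},\bm S\cdot\bm n]=0 \label{cons}
\end{equation}
on test functions. This is the criterion used in Ref.~\cite{S08}. It
holds for every bounded projection commuting with the evolution
generated by ${\cal H}_{FW}$, whatever boundary conditions define
${\cal F}$ as a nonnegative self-adjoint operator.

We shall prove that \emph{Eq.~(\ref{cons}) has a solution $\bm n\neq0$
in exactly two cases.}

(a) \emph{The field is uniform. Then the solutions which are
differential operators are precisely
\begin{equation}
\bm n=\bm b\,\Lambda_0+\bm\pi\,\Lambda_1+(\bm\pi\times\bm b)\,\Lambda_2,
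\label{uni}
\end{equation}
where the $\Lambda_j$ are spin-independent differential operators
commuting with $\bm\pi^2$.}

(b) \emph{The field is that of one monopole located outside $D$. With
the origin at the monopole, the field and all solutions are
\begin{equation}
\bm b=\mu\frac{\bm r}{r^3},\qquad
\bm n={\rm const}\cdot\bm r\times\bm\pi . \label{mon}
\end{equation}}

Separation of the symmetric and antisymmetric parts of $S_iS_j$ gives
$$[{\cal F},\bm S\cdot\bm n]=
S_k\bigl([\bm\pi^2,n_k]-i\epsilon_{kij}\{b_i,n_j\}\bigr)
-\{S_i,S_j\}[b_i,n_j].$$
For spin 1, the nine matrices $S_k$ and $\{S_i,S_j\}$ ($i\le j$) are
linearly independent. Hence Eq.~(\ref{cons}) is equivalent to
\begin{gather}
[b_i,n_j]+[b_j,n_i]=0, \label{A}\\
[\bm\pi^2,n_k]=i\epsilon_{kij}\{b_i,n_j\}. \label{B}
\end{gather}
Condition (\ref{A}) is absent for the helicity of a spin-1/2 particle,
because in that case $\{S_i,S_j\}G_{ij}=0$. For spin 1,
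\begin{equation}
[{\cal F},\bm S\cdot\bm\pi]=-2iS_iS_jG_{ij}, \label{hel}
\end{equation}
so any field gradient violates helicity conservation. The question is
whether another direction can avoid this.

One property of Eq.~(\ref{B}) will be needed twice. Write a
differential solution of order $N$ as a sum of terms
$C^{(l)}_{a_1\dots a_l}\pi_{a_1}\cdots\pi_{a_l}$ with symmetric
coefficients. The terms of order $l+1$ in Eq.~(\ref{B}) express the
symmetrized gradient of $C^{(l)}$ through the higher coefficients and
their derivatives. For $l=N$ this gradient vanishes. Killing tensors of
rank $l$ in flat space are polynomials of degree at most $l$ \cite{T}.
Consequently, all derivatives of $C^{(l)}$ of order $l+1$ are constant
linear combinations of derivatives of its symmetrized gradient.
Descending induction on $l$ shows that the coefficients are smooth,
even if they are initially only distributions. In a uniform field they
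are polynomials.

Consider first the uniform field $\bm b=\beta\bm e_z$.
Equation~(\ref{A}) holds identically, and Eq.~(\ref{B}) becomes
\begin{equation}
[\bm\pi^2,n_z]=0,\qquad [\bm\pi^2,n_\pm]=\mp2\beta n_\pm,\qquad
n_\pm=n_x\pm in_y . \label{upm}
\end{equation}
Since $[\bm\pi^2,\pi_\pm]=\mp2\beta\pi_\pm$, every operator
(\ref{uni}) is a solution. This includes the four vectors of
Ref.~\cite{S08}. Conversely, a differential solution has polynomial
coefficients, so it has a unique expansion
$$n_+=\sum_{j,l}\pi_+^j\pi_-^l\,w_{jl}(X,Y,z,\pi_z),\qquad
X=x+\frac{\pi_y}{\beta},\quad Y=y-\frac{\pi_x}{\beta},$$
with polynomial $w_{jl}$. The operators $X,Y$ commute with $\bm\pi$.
Equation~(\ref{upm}) gives $[\pi_z^2,w_{jl}]=2\beta(j-l-1)w_{jl}$.
Commutation with $\pi_z^2$ lowers the degree in $z$. Thus $w_{jl}=0$
unless $j=l+1$, and in that case $[\pi_z^2,w_{jl}]=0$. We obtain
$n_+=\pi_+\Lambda_+$ and, in the same way, $n_-=\pi_-\Lambda_-$, where
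$[\bm\pi^2,\Lambda_\pm]=0$. The relations
$\Lambda_\pm=\Lambda_1\mp i\beta\Lambda_2$ and
$n_z=\beta\Lambda_0+\pi_z\Lambda_1$ now yield Eq.~(\ref{uni}).

Next, let the field be arbitrary and let $n_i=K_{ia}\pi_a+q_i$ be of
first order. The second-order terms of Eq.~(\ref{B}) show that each row
of $K$ is a Killing vector. Therefore,
\begin{equation}
K=C+\Omega\,r^\times \label{K}
\end{equation}
with constant matrices $C$ and $\Omega$. Equation~(\ref{A}) and the
first-order terms of Eq.~(\ref{B}) give
\begin{gather}
KG+GK^T=0, \label{KG}\\
\partial_aq_i=(Kb^\times-b^\times K)_{ia}. \label{dq}
\end{gather}
The remaining terms of Eq.~(\ref{B}) are
$$\bm b\cdot(\nabla\times\bm K_i)-\nabla^2q_i
=\epsilon_{ijk}(KG)_{kj}+2i(\bm b\times\bm q)_i,$$
where $\bm K_i$ is the $i$th row of $K$. By the divergence of
Eq.~(\ref{dq}), this relation reduces to
\begin{equation}
\bm b\times\bm q=0. \label{bq}
\end{equation}
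For the monopole field we take $K=r^\times$ and $\bm q=0$. Then
$KG=b^\times$ is antisymmetric and $K$ commutes with $b^\times$, so
Eqs.~(\ref{KG})--(\ref{bq}) hold. Thus the projection (\ref{mon}) is
conserved.

It remains to prove that a nonuniform field admits nothing else. We
first locate the support of the kernel of $\bm n$. This reduces the
problem to differential equations, which are then solved.

From now on the field is nonuniform, and $d\in\{2,3\}$ is the maximal
rank of $G$. We call the field \emph{planar} if $G\bm e=0$ for a
constant vector $\bm e\neq0$. By analyticity, it suffices to check this
on an open set. If $d=2$, let $\bm t(\bm r)$ be a local unit vector
field spanning the kernel of $G$, and put $W_{ia}=\partial_at_i$.
Differentiating $G\bm t=0$ and using the symmetry of
$\partial_aG_{ij}$ in all three indices, we find
\begin{equation}
(\bm t\cdot\nabla)G=-GW=-W^TG,\qquad W^T\bm t=W\bm t=0. \label{W}
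\end{equation}
Here $W^T\bm t=0$ follows from $|\bm t|=1$, and $W\bm t=0$ then follows
from $GW\bm t=W^TG\bm t=0$. If $W+W^T=0$ on an open set, $\bm t$ is a
Killing vector of constant length. It is then constant, and the field
is planar.

Let $\bm u(\bm r,\bm r')\neq0$ be the kernel of a solution and let
$\Sigma\subset D\times D$ be its support. With
$\bm\Delta=\bm b(\bm r)-\bm b(\bm r')$, Eq.~(\ref{A}) reads
$\Delta_iu_j+\Delta_ju_i=0$. Where $\bm\Delta\neq0$, contraction with
$\Delta_i\Delta_j$ and then with $\Delta_i$ gives $\bm u=0$. Hence
\begin{equation}
\bm b(\bm r)=\bm b(\bm r')\quad\mbox{on }\Sigma . \label{supp}
\end{equation}
In local analytic gauges, Eq.~(\ref{B}) is a square system for $\bm u$
with analytic coefficients and the scalar principal part
$\nabla'^2-\nabla^2$. We use Holmgren's theorem \cite{Ho,Jo}: a
distribution solution of such a system which vanishes on one side of a
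smooth noncharacteristic hypersurface vanishes near that hypersurface.

For $P\in\Sigma$, consider the real analytic functions vanishing on
$\Sigma$ near $P$. Let $k$ be the number of their linearly independent
differentials at $P$. Choose $P$ so that $k$ is maximal, and choose such
functions $h_1,\dots,h_k$ with independent differentials. Near $P$, the
support lies in the manifold ${\cal Y}=\{h_1=\dots=h_k=0\}$.

Every analytic function $h$ vanishing on $\Sigma$ near $P$ also
vanishes on ${\cal Y}$ near $P$. Indeed, complete the $h_i$ to analytic
coordinates. If the assertion fails, some derivative of $h$ with
respect to the coordinates along ${\cal Y}$ is nonzero at $P$. Among
these derivatives, take one of the lowest order which does not vanish
identically on $\Sigma$ near $P$. It is a first derivative along
${\cal Y}$ of a function vanishing on $\Sigma$. This gives $k+1$
independent differentials at a point of $\Sigma$, contrary to the
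choice of $k$.

Apply Holmgren's theorem to any nonzero real linear combination $h$ of
the $h_i$. It shows that $|\nabla h|^2=|\nabla'h|^2$ on $\Sigma$ near
$P$, and therefore on ${\cal Y}$. Thus every conormal
$(\bm\xi,\bm\xi')$ to ${\cal Y}$ satisfies
\begin{equation}
|\bm\xi|=|\bm\xi'| . \label{null}
\end{equation}
It follows that $k\le3$ and that both projections of ${\cal Y}$ to $D$
are submersions. Let $\chi$ be the sum of the squares of the
$d\times d$ minors of $G$. The function $\chi(\bm r)\chi(\bm r')$
cannot vanish identically on ${\cal Y}$, and hence cannot vanish
identically on $\Sigma$ near $P$. After moving $P$ within $\Sigma$, we
may assume that $G(\bm r)$ and $G(\bm r')$ both have rank $d$. Finally,
$\bm\Delta=0$ on ${\cal Y}$ by Eq.~(\ref{supp}). All vectors
$(G(\bm r)\bm\eta,-G(\bm r')\bm\eta)$ are therefore conormal to
${\cal Y}$, and
\begin{equation}
d\le k\le3,\qquad G(\bm r)^2=G(\bm r')^2\quad\mbox{on }{\cal Y}.
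\label{GG}
\end{equation}

Suppose that the field is not planar. If $k=2$, then $d=2$ and the
vectors just listed exhaust the conormal space. Hence
$(\bm t(\bm r),0)$ is tangent to ${\cal Y}$, and Eq.~(\ref{GG}) gives
$(\bm t\cdot\nabla)G^2=0$. The matrix $G^2$ is a positive multiple of
the projector onto $\bm t^\perp$. Equation~(\ref{W}) then implies
$W+W^T=0$, which is impossible.

Thus $k=3$, and ${\cal Y}$ is a graph $\bm r'=\varphi(\bm r)$. By
Eq.~(\ref{null}), the differential of $\varphi$ is orthogonal, so
$\varphi(\bm r)=R\bm r+\bm r_1$ with a constant orthogonal matrix $R$.
The equality $\bm b\circ\varphi=\bm b$ shows that
$G(\bm r)R^T=G(\bm r')$ is symmetric and traceless. If $R\neq\pm1$, one
of the matrices $\pm R$ is a nontrivial rotation through an angle
$\theta$ about an axis $\bm e$. The symmetry condition $RG=GR^T$ gives
$G\bm e=\gamma\bm e$, and the trace condition gives
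$\gamma(1-\cos\theta)=0$. The field would again be planar. Therefore
$R=\pm1$.

Since $\bm b$ is an axial vector, such a map $\varphi$ preserves both
the functions $b_i$ and, up to a gauge transformation, the operator
$\bm\pi^2$. Composing $\bm n$ with this transformation, we obtain a
nonzero local solution of Eqs.~(\ref{A}),(\ref{B}) whose kernel is
supported on the diagonal. It is a differential operator of some finite
order $N$ (Ref.~\cite{Ho}, Theorem 5.2.3), and its coefficients are
smooth, as shown above.

We now prove that $N\le1$. The principal symbol $\bm\nu(\bm r,\bm p)$
of the solution satisfies
\begin{equation}
G_{ia}\frac{\partial\nu_j}{\partial p_a}
+G_{ja}\frac{\partial\nu_i}{\partial p_a}=0,\qquad
(\bm p\cdot\nabla)\bm\nu=0. \label{sym}
\end{equation}
If $d=3$, the substitution $\bm p=G\bm\eta$ at a fixed point $\bm r$
turns the first relation into the Killing equation in $\bm\eta$. Hence
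$\bm\nu$ has degree at most 1.

If $d=2$, put $\bm p=G\bm\eta+\sigma\bm t$, where $\bm\eta\perp\bm t$
and $\sigma=\bm t\cdot\bm p$. The same relation says that
$\bm\nu\cdot\bm t$ is independent of $\bm\eta$ and that the transverse
part of $\bm\nu$ is a two-dimensional Killing vector in $\bm\eta$. Thus
$\bm\nu$ is divisible by $\sigma^{N-1}$. For $N\ge2$ we can write
$\bm\nu=\sigma^l\tilde{\bm\nu}$ with $l\ge1$, where $\tilde{\bm\nu}$ is
not divisible by $\sigma$ at the points of some open set. The second
relation (\ref{sym}) becomes
$$l\,(\bm p\cdot W\bm p)\,\tilde{\bm\nu}
+\sigma(\bm p\cdot\nabla)\tilde{\bm\nu}=0.$$
Therefore $\bm p\cdot W\bm p=0$ for $\bm p\perp\bm t$. Together with
Eq.~(\ref{W}), this gives $W+W^T=0$, a contradiction.

We are left with Eqs.~(\ref{K})--(\ref{bq}). They are real and linear,
so $K$ and $\bm q$ may be taken real. Put $\tau={\rm tr}\,K$. The curl
of Eq.~(\ref{dq}) with respect to the index $a$ is evaluated with
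$$\nabla\times(\bm K_i\times\bm b)
=(\bm b\cdot\nabla)\bm K_i-(\bm K_i\cdot\nabla)\bm b,$$
$$\epsilon_{ijk}\epsilon_{mla}G_{jl}K_{ka}
=\bigl(K^TG+GK^T-\tau G\bigr)_{im}-\delta_{im}{\rm tr}(KG).$$
Taking Eq.~(\ref{KG}) into account, we get the integrability condition
\begin{equation}
(K^T-\tau)G=\Omega b^\times-2b^\times\Omega . \label{int}
\end{equation}
Let $v^\times$ be the antisymmetric part of $\Omega$. The trace of
Eq.~(\ref{int}) gives $\bm v\cdot\bm b=0$, and hence $G\bm v=0$. As the
field is not planar, $\Omega$ is symmetric. Next, subtract the gradient
of ${\rm tr}(KG)=0$ from the divergence of Eq.~(\ref{KG}). The
derivatives of $G$ cancel, leaving
$G_{ia}\partial_jK_{ja}=G_{aj}\partial_iK_{ja}$. For symmetric
$\Omega$, this means
\begin{equation}
\Omega G=G\Omega . \label{com}
\end{equation}

Assume that $\Omega$ is not a multiple of the unit matrix. Choose axes
in which $\Omega={\rm diag}(\omega_1,\omega_2,\omega_3)$ and $\omega_3$
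is a simple eigenvalue. Equation~(\ref{com}) gives $G_{13}=G_{23}=0$.
The symmetry of $\partial_aG_{ij}$ and ${\rm tr}\,G=0$ then show that
$\partial_zG=0$ and that $\gamma=G_{33}$ is constant. Since the field
is not planar, $\gamma\neq0$. Differentiation of Eqs.~(\ref{KG}) and
(\ref{int}) with respect to $z$ yields
$$\omega_1G_{22}=\omega_2G_{11},\qquad
\omega_1G_{11}=\gamma(2\omega_1-\omega_2),\qquad
\omega_2G_{22}=\gamma(2\omega_2-\omega_1).$$
As $G_{11}+G_{22}=-\gamma$, the last two relations imply
$$\omega_1G_{22}=\gamma(\omega_2-3\omega_1),\qquad
\omega_2G_{11}=\gamma(\omega_1-3\omega_2).$$
The first relation now gives $\omega_1=\omega_2$. Then
$\omega_1G_{11}$ equals both $\gamma\omega_1$ and $-2\gamma\omega_1$,
so $\omega_1=\omega_2=0$ and $\omega_3\neq0$. The entries $(1,3)$ and
$(2,3)$ of Eq.~(\ref{int}) become
$$\gamma(C_{31}-\omega_3y)=-2\omega_3b_2,\qquad
\gamma(C_{32}+\omega_3x)=2\omega_3b_1 .$$
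They give $G_{11}=G_{22}=\gamma/2$, contrary to ${\rm tr}\,G=0$.

If $\Omega=0$, the matrix $K$ is constant and Eq.~(\ref{int}) gives
$G(K-\tau)=0$. For a nonplanar field this means $K=\tau$. Taking the
trace, we obtain $K=0$, and $\bm q$ is a nonzero constant vector. By
Eq.~(\ref{bq}), $\bm b$ has a fixed direction. The rank of $G$ is then
at most 1, which is impossible.

Thus we can normalize $\Omega=1$. A shift of the origin makes $C$
symmetric, and $\tau={\rm tr}\,C$. Let us show that $C=0$. If $d=3$,
the antisymmetry of $KG$ requires
$$0=\det K=\det C+\bm r\cdot C\bm r$$
on an open set, and the assertion follows. If $d=2$, put $E=2C-\tau$.
By Eqs.~(\ref{KG}) and (\ref{int}), the matrix $EG=KG-b^\times$ is
antisymmetric. Hence $E\bm b$ is a Killing vector and $EG$ is constant.
If $EG\neq0$, its kernel is a fixed line containing the kernel of $G$,
and the field is planar. Therefore $GE=0$, which gives $E=0$ and $C=0$.

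Equation~(\ref{int}) now reads $r^\times G=b^\times$. Multiplying it by
$\bm r^T$ from the left, we find $\bm r\times\bm b=0$. A radial field
with zero curl and divergence is $\mu\bm r/r^3$. By analyticity, this
formula holds throughout $D$. Equations (\ref{dq}) and (\ref{bq}) give
$\bm q=0$. For this field the map $\bm r\mapsto\bm b$ is injective, so
by Eq.~(\ref{supp}) the original kernel is itself supported on the
diagonal. The preceding argument then applies to the original $\bm n$
near every point. Since $D$ is connected, $\bm n$ is one constant
multiple of $\bm r\times\bm\pi$. This completes the nonplanar case.

Now let the field be planar and nonuniform. We choose axes in which
$\bm b=(b_1,b_2,b_3)$ does not depend on $z$ and $b_3$ is constant.
The function $f=b_1-ib_2$ is locally holomorphic in $w=x+iy$. In a
suitable local gauge,
$$\bm\pi^2=\bm\pi_\perp^2+U,\qquad U=(p_z-a)^2,\qquad
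b_1=\partial_ya,\quad b_2=-\partial_xa,$$
where $a=a(x,y)$ and $\bm\pi_\perp$ is the kinetic momentum in the
constant field $b_3$. At the point $P$ chosen above, $df/dw$ is nonzero
at both $w$ and $w'$. Condition (\ref{supp}) is therefore locally
equivalent to $w'=\varphi(w)$ with a holomorphic $\varphi$.
Equation~(\ref{GG}) gives $|d\varphi/dw|=1$ on an open set, so
$\varphi$ is a rigid motion of the plane. It preserves the functions
$b_i$ and, up to a gauge transformation, $\bm\pi_\perp^2$.

After composition with this transformation, $\bm n$ becomes a nonzero
differential operator in $x,y$ of finite order (Ref.~\cite{Ho}, Theorem
2.3.5). Its coefficients are distributions in $x,y,z,z'$, which we
regard as operators in the variable $z$. It satisfies Eq.~(\ref{A}) and
\begin{equation}
[\bm\pi_\perp^2,n_k]+Un_k-n_k\tilde U=i\epsilon_{kij}\{b_i,n_j\},
\qquad \tilde U=(p_z-a\circ\varphi)^2 . \label{Bp}
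\end{equation}

The upper $2\times2$ block $\Gamma$ of $G$ is invertible, symmetric,
and traceless. The first relation (\ref{sym}), now in two momenta,
shows as before that the order is at most 1. It also gives
$$n_3=q_3,\qquad n_\alpha=K_{\alpha\beta}\pi_\beta+q_\alpha\quad
(\alpha,\beta=1,2),$$
with $K\Gamma$ antisymmetric. Hence $K$ is symmetric and traceless. The
second-order terms of Eq.~(\ref{Bp}) include
$$\partial_xK_{11}=\partial_yK_{12}=\partial_xK_{21}=\partial_yK_{22}=0.$$
Thus $K$ is independent of $x$ and $y$.

Suppose $K\neq0$. Pairing it with a test function of $z,z'$ and taking
the real or imaginary part, we obtain a constant real symmetric
traceless matrix $K_0\neq0$ with ${\rm tr}(K_0\Gamma)=0$. The values of
the holomorphic function $df/dw$ then lie on a line, so this function
is constant. After a rotation and a translation,
$$\bm b=(\lambda x,-\lambda y,b_3),\qquad a=\lambda xy,\qquad
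\lambda\neq0 .$$
For this quadrupole field $\varphi$ is the identity, and we may take
$\tilde U=U$. Moreover, $K_{11}=K_{22}=0$ and $K_{12}=K_{21}=\kappa$,
where $\kappa$ is an operator in $z$. The first-order terms of
Eq.~(\ref{Bp}) give
$$\partial_xq_1=-\partial_yq_2=2b_3\kappa,\qquad
\partial_yq_1=\partial_xq_2=\frac{[U,\kappa]}{2i},$$
$$\partial_xq_3=-\lambda\kappa x,\qquad
\partial_yq_3=-\lambda\kappa y .$$
The terms of order zero in its first component give
\begin{equation}
-\nabla_\perp^2q_1+[U,q_1]+i\kappa\,\partial_yU
=-2i(\lambda yq_3+b_3q_2). \label{quad}
\end{equation}
All these quantities are polynomials in $x,y$. On the line $x=0$ we
have $U=p_z^2$ and $\partial_yU=0$, while $q_1$, $q_2$, and
$\nabla_\perp^2q_1$ have degree at most 1 in $y$. On this line
$q_3=-\lambda\kappa y^2/2+{\rm const}$. The only cubic term of
Eq.~(\ref{quad}) is therefore $i\lambda^2\kappa y^3$. It follows that
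$\kappa=0$, a contradiction.

Thus $K=0$. The first-order terms of Eq.~(\ref{Bp}) show that $\bm q$
depends only on $z,z'$, and the remaining terms give
\begin{equation}
L(w)\bm q\equiv U\bm q-\bm q\tilde U=2i\,\bm b(w)\times\bm q .
\label{L}
\end{equation}
For each $w$, $L(w)$ acts on the kernel $\bm q(z,z')$ as a scalar
differential operator with constant coefficients. These operators
commute with each other and with the matrices $b^\times(w)$. Since
$\bm b$ has no fixed direction, we can choose $w_1,w_2$ so that
$\bm v=\bm b(w_1)\times\bm b(w_2)\neq0$. Applying Eq.~(\ref{L}) at
these two points in both orders, we get $\bm v\times\bm q=0$. Hence
$\bm q=\bm v\psi$ with a scalar distribution $\psi$. At $w=w_1$, the
left side of Eq.~(\ref{L}) is parallel to $\bm v$. The right side is
$2i\psi$ times the nonzero vector $\bm b(w_1)\times\bm v$, which is
orthogonal to $\bm v$. Therefore $\psi=0$. No nonuniform planar field
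admits a conserved projection, and statements (a) and (b) are proved.

The existence of the integral (\ref{mon}) is closely related to earlier
work on monopoles. It is the analog of the hidden symmetry of a
spin-1/2 particle \cite{DJ}. With $\bm L=\bm r\times\bm\pi$, the total
angular momentum $\bm J=\bm L-\mu\bm r/r+\bm S$, and the radial
momentum $p_r$, one has
$${\cal F}=m^2+p_r^2+\frac{\bm J^2-\mu^2-2-2\bm S\cdot\bm L}{r^2}.$$
Its conservation thus amounts to the known separation of variables for
charged vector fields \cite{BN,Wg}. What is new here is that no other
nonuniform field and no other direction are possible. Since
$\bm L=r^3\,\bm b\times\bm\pi/\mu$, the surviving direction is the
transversal one of Ref.~\cite{S08}, taken with a definite weight. A
neighborhood of the pole must be excluded to keep ${\cal F}$
nonnegative; $2|\bm b|\le m^2$ with Dirichlet conditions is sufficient.

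The operator $\bm r\times\bm\pi$ is unbounded. Consequently, a bounded
conserved projection, and in particular a conserved projection onto a
normalized direction, exists if and only if the field is uniform. This
agrees with the classical conservation of helicity at $g=2$ \cite{BMT},
because the classical precession equation omits the gradient term
(\ref{hel}). Our proof uses the value of the spin only through the
independence of $S_k$ and $\{S_i,S_j\}$. It therefore applies to an
operator of the form (\ref{H}) for any spin $s\ge1$.

The result concerns projections of the vector polarization. It does not
cover particles with $g\neq2$, regions carrying currents, or integrals
containing spin-independent or tensor terms. Integrals of the last kind
do exist in every current-free field. In the Cartesian representation
of spin 1, $(\bm S\cdot\bm b)\bm\psi=i\bm b\times\bm\psi$, and hence
${\cal F}\bm\pi=\bm\pi(m^2+\bm\pi^2)$ on scalar functions. The matrix
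operator with entries $\pi_i\pi_j$, which equals
$\bm\pi^2-(\bm S\cdot\bm\pi)^2-\bm S\cdot\bm b$, therefore commutes with
${\cal F}$. This is equivalent to the commutation relation underlying
the exact FW transformation of Ref.~\cite{S14}.

In summary, a spin-1 particle with $g=2$ in a static current-free
magnetic field has a conserved polarization projection only if the
field is uniform or is produced by one monopole. In a uniform field,
the directions $\bm B$, $\bm\pi$, and $\bm\pi\times\bm B$ generate all
differential solutions. In the monopole field, the only direction is
$\bm r\times\bm\pi$. In every other such field, including quadrupole,
sextupole, and point-dipole fields, no projection is conserved exactly,
whatever local or nonlocal operator defines its direction.

\end{document}
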